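\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\left\Vert#1\right\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\title{Decay and scattering for radial energy supercritical wave equations, by pointwise estimates\footnote{2020 MSC numbers 35L71, 35B40}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about real-valued radial solutions of
\begin{equation}\label{nlw}
\left\{\begin{array}{l}
(\partial_t^2-\triangle)u+\mu|u|^{p-1}u=0,\qquad (x,t)\in\R^3\times\R,\\[4pt]
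\vec u(0):=(u,\partial_tu)\big|_{t=0}\in\HH:=\dot H^{s_p}\times\dot H^{s_p-1}.
\end{array}\right.
\end{equation}
Here $p\ge5$, $s_p=\frac32-\frac2{p-1}$ is the critical exponent, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing). We give short proofs, in full generality, of the two theorems of Kenig and Merle \cite{KM} on this equation.

The first theorem concerns global solutions with the compactness property, which is recalled in Section \ref{s3}. For either sign of $\mu$ they satisfy
\begin{equation}\label{i1}
|u(x,t)|\le\frac{C_0}{|x|},\qquad |x|\ge1,\ t\in\R,
\end{equation}
together with tail estimates for $\nabla u$ and $\partial_tu$ (Theorem \ref{decay}). The proof in \cite{KM} gains a small power of $|x|$ by a convexity argument and then improves the exponent by iteration. We show instead that $W(r)=\sup_t|ru(r,t)|$ obeys $|W'|\le Cr^{2-p}W^p$ for large $r$. One continuity argument then shows that $W$ is bounded.

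The second theorem says that, for $p>5$ and $\mu=1$, a radial solution which stays bounded in $\HH$ is global and scatters (Theorem \ref{scat}). It has been extended to non-radial data for odd $p$ and to higher dimensions by Killip--Vi\c san \cite{KV1,KV2}, and to $\mu=-1$ by Duyckaerts--Kenig--Merle \cite{DKM}. Duyckaerts--Roy \cite{DR} and Duyckaerts--Yang \cite{DY} need a bound only along a sequence of times. We do not recover these extensions. Without an a priori bound, real-valued defocusing solutions can blow up in dimensions four and higher, by recent work of Cadiot--Ionescu--Palasek \cite{CIP} and Shao--Wei--Zhang \cite{SWZ}.

The proofs of the second theorem that we know of all combine a profile decomposition, a long-time perturbation theorem and a rigidity argument. Ours uses none of these, and it does not use \eqref{i1}. It is quantitative: if $\n{\vec u(t)}_\HH\le E$ for $t\ge0$, then
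\begin{equation}\label{i2}
\n{u}_{L^{2(p-1)}([0,\infty)\times\R^3)}\le\exp\big(C(1+E)^C\big),\qquad C=C(p).
\end{equation}
It also gives a logarithmic lower bound for the critical norm along a sequence of times approaching a blow-up time (Corollary \ref{rate}). Such a bound, in the spirit of Merle--Rapha\"el \cite{MR}, is asked for in \cite{DY}. As far as we know, both statements are new for \eqref{nlw} with $p>5$.

The idea is as follows. Call a point $(r,t)$ large if $r^{2/(p-1)}|u(r,t)|\ge\eps$. By Duhamel's formula, either the free wave is responsible for a large point, or there is a set of earlier large points of area about $r^2$, at radii comparable to $r$. Moving to the earliest of these and repeating, we get a chain of large points. Each time this chain crosses a dyadic annulus centred at a point $(0,\tau)$, the Morawetz estimate detects a fixed amount of the critical norm of $\vec u(\tau)$ at that scale. By Hardy's inequality this can happen only a bounded number of times. So all large points lie near the set where the free wave is responsible, and \eqref{i2} follows.

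Several of these ideas come from earlier work. Combining a localized Morawetz estimate with a count of the scales present at one time is due to Bourgain \cite{Bo}. Tao obtained exponential bounds for energy critical Schr\"odinger and wave equations \cite{T1,T2}. Bulut \cite{Bu} used the method of \cite{Bo,T1} to prove the analog of \eqref{i2} for a radial supercritical Schr\"odinger equation; this is the closest precedent for our argument. Following a concentration point backward in time, step by step, is an idea from Tao's work \cite{T3} on the Navier--Stokes equations. What we add is that for \eqref{nlw} the whole scheme can be run on the pointwise values of $u$, where it becomes very short. The use of characteristics for $ru$, and of $L^{(p-1)/2}$ norms, is from \cite{KM}. The pointwise bound \eqref{char} has a subcritical counterpart in Shen \cite[Section 4]{S2}. The identity \eqref{inward} is the Morawetz identity \cite{Mo} in the inward energy form used by Shen \cite{S1}, and the maximal function bound in Lemma \ref{duh} is from \cite{DY}.

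Section \ref{s2} contains the local theory and two lemmas on radial functions, and Section \ref{s3} proves the decay estimates. In Section \ref{s4} we reduce the scattering theorem to a statement about large points, which is proved in Section \ref{s5}. No result of \cite{KM} is assumed.

\section{The Cauchy problem and radial formulas}\label{s2}

Throughout, $C$ denotes constants depending only on $p$, unless we say otherwise. We put $F(u)=|u|^{p-1}u$ and
\[
m=\frac{p-1}2,\qquad a=\frac1m\le\frac12,\qquad q=4m,\qquad\text{so that}\quad ap=2+a,\quad aq=4.
\]
Let $\n{u}_{S(J)}=\n{u}_{L^q(J\times\R^3)}$, $D=\sqrt{-\triangle}$ and $\alpha=s_p-\frac12\in[\frac12,1)$. Let $U(t)$ be the free wave group on $\HH$.

We recall two standard inequalities. If $(\partial_t^2-\triangle)y=f$ on an interval $J\ni t_0$, the Strichartz estimates \cite{GV,LS} give
\begin{multline}\label{str}
\sup_J\n{\vec y}_\HH+\n{y}_{S(J)}+\n{D^\alpha y}_{L^4(J\times\R^3)}\\
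\le C\n{\vec y(t_0)}_\HH+C\n{D^\alpha f}_{L^{4/3}(J\times\R^3)}.
\end{multline}
The fractional chain rule \cite{CW} gives
\begin{equation}\label{chain}
\n{D^\alpha F(u)}_{L^{4/3}(J\times\R^3)}\le C\n{u}_{S(J)}^{p-1}\n{D^\alpha u}_{L^4(J\times\R^3)}.
\end{equation}
A solution on an interval $I$ is a function $u$ with $\vec u\in C(I;\HH)$ which satisfies Duhamel's formula and for which the left side of \eqref{str} is finite for all compact $J\subset I$. By the usual fixed point argument, every datum in $\HH$ has a unique maximal solution, defined on an open interval $(-T_-,T_+)$ and radial if the datum is; see \cite{LS} or \cite[Section 2.1]{DR}. We say that $u$ scatters if $T_+=\infty$ and $U(-t)\vec u(t)$ converges in $\HH$ as $t\to\infty$.

\begin{lem}[Standard scattering criterion]\label{crit}
If $\n{u}_{S([0,T_+))}<\infty$, then $u$ scatters.
\end{lem}

\begin{proof}
Take $t_0$ so close to $T_+$ that $\n{u}_{S([t_0,T_+))}$ is small. Then \eqref{str} and \eqref{chain} bound $D^\alpha u$ in $L^4$, and hence $D^\alpha F(u)$ in $L^{4/3}$, on $[t_0,T_+)\times\R^3$. By \eqref{str} again, $U(-t)\vec u(t)$ is Cauchy as $t\to T_+$. If $T_+$ were finite, $\vec u(t)$ would converge and local existence would extend $u$ past $T_+$.
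\end{proof}

From now on all functions are radial, $r=|x|$, and Lebesgue norms on subsets of $(0,\infty)$ are taken with respect to $dr$. We use Hardy's inequality in the form
\begin{equation}\label{hardy}
\int_0^\infty\Big|\frac1R\int_0^Rf\Big|^kdR\le\Big(\frac k{k-1}\Big)^k\int_0^\infty|f|^k,\qquad k>1.
\end{equation}
For $\vec f=(f_0,f_1)$ and $R\ge0$, set
\[
N_R(\vec f\,)=\n{\partial_r(rf_0)}_{L^m(R,\infty)}+\n{rf_1}_{L^m(R,\infty)}+\n{f_0}_{L^m(R,\infty)}+\sup_{r>R}r^a|f_0(r)|.
\]

\begin{lem}\label{sob}
We have $N_0(\vec f\,)\le C_*\Vert\vec f\,\Vert_\HH$, with $C_*=C_*(p)$. Moreover $N_R\to0$ as $R\to\infty$, uniformly on compact sets of radial elements of $\HH$.
\end{lem}

\begin{proof}
By density we may take $f_0,f_1\in C_0^\infty$. For radial $f$ on $\R^3$,
\[
|\xi|\hat f(\xi)=4\pi\int_0^\infty\sin(r|\xi|)\,rf(r)\,dr.
\]
So $\n{f}_{\dot H^s(\R^3)}$ is a constant multiple of the $\dot H^s(\R)$ norm of the odd function $rf(|r|)$. As $s_p-1=\frac12-\frac1m$, the embedding $\dot H^{s_p-1}(\R)\subset L^m(\R)$ bounds the first two terms of $N_0$. Since $f_0(r)=\frac1r\int_0^r\partial_s(sf_0)\,ds$, the other two are bounded by \eqref{hardy} and by H\"older's inequality. The last assertion follows because the seminorms $N_R$ are uniformly bounded on $\HH$ and vanish on any given test function for large $R$.
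\end{proof}

For a radial solution $u$ on $I$ we write
\[
w=ru,\qquad v=r^au.
\]
By Lemma \ref{sob}, $v$ is continuous on $(0,\infty)\times I$, and $w_r,w_t\in C(I;L^m(0,\infty))$. In the sense of distributions on $\{r>0\}$,
\begin{equation}\label{oned}
w_{tt}-w_{rr}=-\mu rF(u)=-\mu r^{-1-a}F(v).
\end{equation}

We next write Duhamel's formula in terms of $v$. For functions $f$ on $(0,\infty)\times\R$, define
\[
\n{f}_X=\Big(\iint|f|^q\,\frac{dr\,dt}{r^2}\Big)^{1/q},\qquad
\Gamma f(r,t)=\int f(\rho r,t-\sigma r)\,d\nu(\rho,\sigma),
\]
where $\nu$ is the measure $\frac12\rho^{-1-a}\,d\rho\,d\sigma$ on $\{|1-\rho|<\sigma<1+\rho\}$. Its marginal in $\rho$ is $\min(1,\rho)\rho^{-1-a}d\rho$. Since $1/q<a\le\frac12$, we have
\begin{equation}\label{nu}
\kappa:=\int(1+\rho^{1/q})\,d\nu<\infty,\qquad \nu\{\rho\notin[K^{-1},K]\}\le2mK^{-a}\quad(K\ge1).
\end{equation}
Finally, let $G(s)=w_r(|s|,0)+\operatorname{sgn}(s)\,w_t(|s|,0)$, which lies in $L^m(\R)$, and
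\begin{equation}\label{hdef}
h(r,t)=\frac{r^{a-1}}2\int_{t-r}^{t+r}|G(s)|\,ds.
\end{equation}

\begin{lem}\label{duh}
Let $0<T<T_+$, and replace $v$ by $0$ for $t\notin[0,T]$. Then
\begin{equation}\label{point}
|v|\le h+\Gamma(|v|^p)\quad\text{at every point.}
\end{equation}
Moreover $\n{v}_X^q=\frac1{4\pi}\n{u}_{S([0,T])}^q$, $\n{h}_X\le C\n{\vec u(0)}_\HH$, and $\n{\Gamma f}_X\le\kappa\n{f}_X$ for all $f$.
\end{lem}

\begin{proof}
The operator $D^{-1}\sin(sD)$ is $s$ times the mean over spheres of radius $s$. For radial functions Duhamel's formula therefore reads
\[
ru(r,t)=\frac12\int_{t-r}^{t+r}G(s)\,ds-\frac\mu2\int_0^t\int_{|r-s|}^{r+s}y^{-1-a}F(v(y,t-s))\,dy\,ds.
\]
After multiplying by $r^{a-1}$ and substituting $y=\rho r$, $s=\sigma r$, the last term becomes $-\mu\Gamma(F(v))$. Both sides are continuous on $(0,\infty)\times[0,T]$, because $v$ is bounded and continuous there and $\nu$ is finite. This gives \eqref{point}. The formula for $\n{v}_X$ follows from $aq=4$.

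Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By H\"older's inequality, $h(r,t)\le\min(r^a\mathcal MG(t),\n{G}_{L^m})$. Splitting the integral where the two bounds agree,
\[
\int_0^\infty h(r,t)^q\,\frac{dr}{r^2}\le\frac43\n{G}_{L^m}^{3m}\,(\mathcal MG(t))^m.
\]
Since $\mathcal M$ is bounded on $L^m(\R)$, we get $\n{h}_X\le C\n{G}_{L^m}\le C\n{\vec u(0)}_\HH$.

Lastly, $(r,t)\mapsto f(\rho r,t-\sigma r)$ has $X$ norm $\rho^{1/q}\n{f}_X$, so Minkowski's inequality gives the bound on $\Gamma$.
\end{proof}

\section{Decay of solutions with the compactness property}\label{s3}

Here $p\ge5$ and $\mu=\pm1$. A solution defined for all $t\in\R$ has the compactness property if there are $A_0>0$ and $\lambda(t)\ge A_0$ such that
\[
\KK=\Big\{\Big(\frac1{\lambda(t)^a}\,u\Big(\frac{\cdot}{\lambda(t)},t\Big),\ \frac1{\lambda(t)^{a+1}}\,\partial_tu\Big(\frac{\cdot}{\lambda(t)},t\Big)\Big):t\in\R\Big\}
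\]
has compact closure in $\HH$. The following is \cite[Theorem 3.1]{KM}, with the derivative bounds sharpened to pointwise ones.

\begin{thm}\label{decay}
Let $u$ be a radial solution of \eqref{nlw} with the compactness property. There is $C_0=C_0(p,A_0,\overline\KK)$ such that, for all $t\in\R$ and $r\ge1$,
\begin{equation}\label{d1}
|u(r,t)|\le\frac{C_0}r,\qquad|\partial_ru(r,t)|\le\frac{C_0}{r^2},\qquad|\partial_tu(r,t)|\le\frac{C_0}{r^{p-1}},
\end{equation}
the last two for almost every $r$. In particular, for $r\ge1$,
\begin{equation}\label{d2}
\begin{aligned}
\Big(\int_r^\infty|s\,\partial_ru(s,t)|^mds\Big)^{1/m}&\le\frac{C_0}{r^{1-a}},\\
\Big(\int_r^\infty|s\,\partial_tu(s,t)|^mds\Big)^{1/m}&\le\frac{C_0}{r^{p(1-a)}}.
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
By scaling, $N_R(\vec u(t))\le\sup_{\KK}N_{A_0R}$ for all $t$. By Lemma \ref{sob} the right side is bounded and tends to $0$ as $R\to\infty$. This is our only use of compactness. Put
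\[
W(r)=\sup_t|w(r,t)|,\qquad g(r)=\sup_{\rho\ge r}\rho^{a-1}W(\rho)=\sup_{\rho\ge r,\ t\in\R}|v(\rho,t)|.
\]
Then $g$ is bounded, non-increasing and tends to $0$, with bounds depending only on $p$, $A_0$ and $\overline\KK$.

Let $z=w_r+w_t$. By \eqref{oned}, $(\partial_t-\partial_r)z=-\mu r^{-1-a}F(v)$. Thus, for each $t$ and $\theta>0$, and almost every $r>0$,
\[
z(r,t)=z(r+\theta,t-\theta)-\mu\int_0^\theta(r+s)^{-1-a}F(v(r+s,t-s))\,ds.
\]
The first term on the right has $L^m(0,\infty)$ norm at most $N_\theta(\vec u(t-\theta))$, which tends to $0$ as $\theta\to\infty$. The integral is at most $m\,g(r)^pr^{-a}$ in absolute value. Reversing time treats $w_r-w_t$, and so
\begin{equation}\label{char}
|w_r(r,t)|+|w_t(r,t)|\le m\,g(r)^p\,r^{-a}.
\end{equation}
Hence $W$ is locally Lipschitz, with $|W'|\le mg^pr^{-a}$. For $\rho\ge r$ this gives $W(\rho)\le W(r)+2m\,g(r)^p\rho^{1-a}$, and therefore
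\[
g(r)\le r^{a-1}W(r)+2m\,g(r)^p.
\]
Define $\delta>0$ by $4^pm\delta^{p-1}=1$, and fix $R$ with $g(R)\le\delta$. For $r\ge R$ the last term can be absorbed, so $g(r)\le2r^{a-1}W(r)$ and
\[
|W'(r)|\le2^pm\,r^{2-p}\,W(r)^p.
\]
Let $b=\delta R^{1-a}$, so that $W(R)\le b$ and $b^{p-1}=\delta^{p-1}R^{p-3}$. If $W\le2b$ on $[R,r]$, then
\[
W(r)\le b+4^pm\,b^p\,\frac{R^{3-p}}{p-3}=b+\frac b{p-3}\le\frac32b.
\]
By continuity $W\le2b$ on $[R,\infty)$. On $(0,R]$ we have $W\le R^{1-a}\sup g$.

So $|w|\le C_1$, with $C_1=C_1(p,A_0,\overline\KK)$. Then $g(r)\le C_1r^{a-1}$, and \eqref{char} becomes $|w_r|+|w_t|\le mC_1^pr^{2-p}$. Since $r\partial_ru=w_r-u$ and $r\partial_tu=w_t$, this proves \eqref{d1}. Integrating, and using $p-2-a=p(1-a)$, we get \eqref{d2}.
\end{proof}

\section{Scattering, reduction to a statement on large points}\label{s4}

In the rest of the paper $p>5$ and $\mu=1$. The first assertion of the next theorem is \cite[Theorem 4.1]{KM}.

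\begin{thm}\label{scat}
Let $u$ be a maximal radial solution of \eqref{nlw} with
\[
E:=\sup_{0\le t<T_+}\n{\vec u(t)}_\HH<\infty.
\]
Then $T_+=\infty$ and $u$ scatters. Moreover $\n{u}_{S([0,\infty))}\le\exp(C(1+E)^C)$.
\end{thm}

The proof also yields a growth rate.

\begin{cor}\label{rate}
There is $\gamma=\gamma(p)>0$ such that every radial solution with $T_+<\infty$ satisfies
\[
\limsup_{t\uparrow T_+}\frac{\n{\vec u(t)}_\HH}{|\log(T_+-t)|^{\gamma}}=\infty.
\]
\end{cor}

Fix a radial solution $u$ and $0<T<T_+$, and replace $v$ by $0$ for $t\notin[0,T]$. Put
\[
A=A(T)=2+C_*\sup_{0\le t\le T}\n{\vec u(t)}_\HH.
\]
Then $N_0(\vec u(t))\le A$ on $[0,T]$, and in particular $|v|\le A$. Fix $\eps=\eps(p)\in(0,1)$ with $\kappa\eps^{p-1}\le\frac14$. The set of large points is
\[
B=\{(r,t)\in(0,\infty)\times[0,T]:|v(r,t)|\ge\eps\}.
\]
Off $B$ we have $|v|^p\le\eps^{p-1}|v|$, so Lemma \ref{duh} gives
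\[
\n{v}_X\le\n{h}_X+\tfrac14\n{v}_X+\kappa\n{|v|^p\one_B}_X.
\]
Since $T<T_+$, the norm $\n{v}_X$ is finite, and hence
\begin{equation}\label{red}
\n{u}_{S([0,T])}\le C\n{\vec u(0)}_\HH+C\n{|v|^p\one_B}_X.
\end{equation}
It remains to locate $B$. This is done by the following proposition, which is proved in Section \ref{s5}.

\begin{pp}\label{near}
There is $C_2=C_2(p)$ such that the following holds with $\Lambda=\exp(C_2A^{C_2})$. For every $(r,t)\in B$ there is a point $(r',t')$ with
\[
h(r',t')>\frac\eps4,\qquad r'+|t-t'|\le\Lambda r,\qquad r\le\Lambda r'.
\]
\end{pp}

\begin{proof}[Proof of Theorem \ref{scat}]
Let $(r,t)\in B$, and let $(r',t')$ be as in the proposition. Then $[t'-r',t'+r']\subset[t-\Lambda r,t+\Lambda r]$, so by \eqref{hdef}
\[
h(\Lambda r,t)\ge\Big(\frac{r'}{\Lambda r}\Big)^{1-a}h(r',t')\ge\frac{\eps}{4\Lambda^2}.
\]
Thus $|v|^p\one_B\le CA^p\Lambda^2h(\Lambda r,t)$ everywhere, and
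\[
\n{|v|^p\one_B}_X\le CA^p\Lambda^{2+1/q}\n{h}_X\le CA^{p+1}\Lambda^3.
\]
Insert this in \eqref{red}, note that $A\le2+C_*E$, let $T\uparrow T_+$, and apply Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Take $\gamma=1/(2C_2)$ and suppose that the upper limit is finite. Allowing constants to depend on $u$, we have on $[0,T_+)$
\[
A(t)\le C\big(1+|\log(T_+-t)|\big)^\gamma,\qquad \Lambda(t):=\exp(C_2A(t)^{C_2})\le C(T_+-t)^{-1/2}.
\]
Since $h(r',t')\le\n{G}_{L^m(t'-r',t'+r')}$, there is $r_*>0$ such that $h(r',t')\le\eps/4$ whenever $r'\le r_*$. Proposition \ref{near}, with $T=t$, shows that a large point $(r,t)$ has $r\ge r_*/\Lambda(t)$. So for every $T<T_+$,
\[
\n{|v|^p\one_B}_X^q\le\frac1{r_*}\int_0^{T_+}A(t)^{pq}\Lambda(t)\,dt<\infty.
\]
By \eqref{red} and Lemma \ref{crit}, this contradicts $T_+<\infty$.
\end{proof}

\section{Chains of large points}\label{s5}

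We keep the notation of Section \ref{s4} and prove Proposition \ref{near}. We write $Y\lesssim Z$ for $Y\le CA^CZ$ with $C=C(p)$, and $Y\approx Z$ for $Y\lesssim Z\lesssim Y$. The first lemma is the only place where $\mu=1$ and $p>5$ are needed.

\begin{lem}[Morawetz estimate]\label{mor}
For $\tau\in[0,T]$ and $R>0$, let
\[
M_\tau(R)=\iint_{\substack{r+|t-\tau|\le R\\ 0\le t\le T}}r^{-1-2a}|v|^{p+1}\,dr\,dt.
\]
Then $\displaystyle\int_0^\infty\Big(\frac{M_\tau(R)}R\Big)^{m/2}dR\lesssim1$.
\end{lem}

\begin{proof}
Let $z=w_r+w_t$ and
\[
V=\frac{r^{1-p}|w|^{p+1}}{p+1}=\frac{r^{-2a}|v|^{p+1}}{p+1}.
\]
Multiplying \eqref{oned} by $z$ gives, on $\{r>0\}$,
\begin{equation}\label{inward}
(\partial_t-\partial_r)\frac{z^2}2+(\partial_t+\partial_r)V=-(p-1)\frac Vr.
\end{equation}
The chain rule applies here, by mollification, because $z\in L^2_{loc}$, $(\partial_t-\partial_r)z$ is locally bounded, and $w$ is continuous and in $W^{1,2}_{loc}$.

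We test \eqref{inward} on $\tau\le t\le T$ against $\phi=\chi(r)\psi(r+t-\tau)$, where $\chi(r)=\min(1,r/\eta)$, $\psi(y)=(2R-y)_+$ and $\eta>0$. To justify this, first replace $\chi(r)$ by $\chi((r-\delta)_+)$ and then let $\delta\to0$. Dominated convergence applies since $\chi/r\le1/\eta$, and since $z^2$ and $V$ lie in $C([0,T];L^1(0,2R))$ (recall that $2a<1$). As $\psi'\le0$ and $0\le\chi'\le\chi/r$, we have
\[
\phi_t-\phi_r=-\chi'\psi\le0,\qquad \phi_t+\phi_r=\chi'\psi+2\chi\psi'\le\frac\phi r.
\]
Dropping the non-negative boundary term at time $T$, we obtain
\[
(p-2)\int_\tau^T\!\!\int_0^\infty\phi\,\frac Vr\,dr\,dt\le\int_0^\infty\phi\Big(\frac{z^2}2+V\Big)\Big|_{t=\tau}dr\le2R\int_0^{2R}e(r)\,dr,
\]
where $e=(w_r^2+w_t^2+V)|_{t=\tau}$. On $\{r+t-\tau\le R\}$ we have $\phi\ge R\chi$. Let $\eta\to0$, and argue in the same way for $t\le\tau$ by reversing time. This gives
\[
M_\tau(R)\le C\int_0^{2R}e(r)\,dr.
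\]
Now $V\le|v|^{p-1}u^2$ and $N_0(\vec u(\tau))\le A$, so $\n{e}_{L^{m/2}(0,\infty)}\lesssim1$. We conclude by \eqref{hardy} with $k=m/2>1$.
\end{proof}

Next, put
\[
K=(8mA^p/\eps)^m\lesssim1,\qquad Q(r,t)=[r/K,Kr]\times[t-2Kr,t].
\]

\begin{lem}[One step backward]\label{step}
If $(r,t)\in B$ and $h(r,t)\le\eps/4$, then $B\cap Q(r,t)$ has Lebesgue measure at least $K^{-3}r^2$.
\end{lem}

\begin{proof}
Let $\Omega=\{(\rho,\sigma):(\rho r,t-\sigma r)\in B\}$. By \eqref{point},
\[
\eps\le\frac\eps4+\kappa\eps^p+A^p\nu(\Omega)\le\frac\eps2+A^p\nu(\Omega).
\]
By \eqref{nu}, $\nu\{\rho\notin[K^{-1},K]\}\le\eps/(4A^p)$. So the part of $\Omega$ with $K^{-1}\le\rho\le K$ has $\nu$-measure at least $\eps/(4A^p)\ge K^{-1}$. For such $\rho$, the density of $\nu$ is at most $K^2$ and vanishes unless $0\le\sigma\le2K$. Hence $\Omega\cap([K^{-1},K]\times[0,2K])$ has Lebesgue measure at least $K^{-3}$, which is the claim after scaling by $r$.
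\end{proof}

\begin{proof}[Proof of Proposition \ref{near}]
Start from $(r_0,t_0)=(r,t)$. Given $(r_j,t_j)\in B$, we stop if $h(r_j,t_j)>\eps/4$. Otherwise $B_j=B\cap Q(r_j,t_j)$ is compact and, by Lemma \ref{step}, non-empty. We then let $(r_{j+1},t_{j+1})$ be a point of $B_j$ with the \emph{smallest} time coordinate. With $\ell_j=t_j-t_{j+1}$, this choice gives
\[
B_j\subset[r_j/K,Kr_j]\times[t_{j+1},t_j],\qquad K^{-3}r_j^2\le|B_j|\le Kr_j\ell_j.
\]
In particular the sets $B_j$ are disjoint up to null sets. By the definition of $Q$ we also have $\ell_j\le2Kr_j$, and so
\begin{equation}\label{comp}
\ell_j\approx r_j\approx r_{j+1},\qquad |B_j|\approx r_j^2.
\end{equation}

Suppose that $n\ge1$ steps have been made, and let $\ell=t_0-t_n=\ell_0+\dots+\ell_{n-1}$. We claim that
\begin{equation}\label{claim}
\ell\le\Lambda_0\min(\ell_0,\ell_{n-1}),\qquad\Lambda_0=\exp(CA^C),
\end{equation}
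with $C$ independent of $n$.

Let $\ell_0\le R\le\ell$, and let $k$ be the least index with $\ell_0+\dots+\ell_k\ge R$. Either $k=0$ and $\ell_0=R$, or $\ell_k\lesssim\ell_{k-1}<R$ by \eqref{comp}. In both cases $\ell_0+\dots+\ell_k\lesssim R$. So $B_0,\dots,B_k$ lie in the triangle $\{r+|t-t_0|\le\Theta R\}$, for some $1\le\Theta\lesssim1$ independent of $R$. On $B_j$ we have $|v|\ge\eps$ and $r\approx r_j\lesssim R$. Therefore
\[
M_{t_0}(\Theta R)\gtrsim\sum_{j=0}^k\frac{|B_j|}{r_jR^{2a}}\gtrsim R^{-2a}\sum_{j=0}^k\ell_j\ge R^{1-2a}.
\]
Since $am=1$, Lemma \ref{mor} now gives
\[
\log\frac\ell{\ell_0}=\int_{\ell_0}^\ell\frac{dR}R\lesssim\int_{\ell_0}^\ell\Big(\frac{M_{t_0}(\Theta R)}R\Big)^{m/2}dR\lesssim1.
\]
The same argument with $\tau=t_n$ in place of $t_0$, reading the indices in the order $n-1,\dots,0$, gives $\log(\ell/\ell_{n-1})\lesssim1$. This proves \eqref{claim}.

By \eqref{claim}, every step has length at least $\ell_0/\Lambda_0$. All the $t_j$ lie in $[0,T]$, so the construction stops at some $(r_n,t_n)$, and there $h(r_n,t_n)>\eps/4$. If $n=0$ we take $(r',t')=(r,t)$. Otherwise \eqref{comp} and \eqref{claim} give
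\[
r_n+|t_0-t_n|\lesssim\ell\le\Lambda_0\ell_0\lesssim\Lambda_0r_0,\qquad r_0\lesssim\ell\le\Lambda_0\ell_{n-1}\lesssim\Lambda_0r_n,
\]
and we take $(r',t')=(r_n,t_n)$.
\end{proof}

\end{document}
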